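\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{lmm}{Lemma}
\newtheorem{thrm}{Theorem}
\newtheorem{crllr}{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}{Definition}
\newtheorem{rmrk}{Remark}
\newtheorem{xmpl}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tri}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\bxi}{\bar{\xi}}

\title{A necessary and sufficient condition for the continuity at the terminal
time of the minimal solution of a singular BSDE with jumps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

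\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be the minimal supersolution of a backward stochastic differential
equation with jumps, in a general filtration, whose terminal value $\xi$ may be
infinite. We prove that $Y$ has a limit at the terminal time under the sole
conditions used to construct it. For a large class of generators we then
identify this limit for every $\xi$: it equals $\xi$ on an event described by
strategies of finite cost, and $+\infty$ elsewhere. For the generator $-y|y|^q$
this gives a necessary and sufficient condition of Besov type for continuity.
If $\xi$ is a functional of an It\^o process with a closed singular set and is
locally integrable outside this set, continuity holds for all $q>0$ when the
process is continuous, and in the optimal range $q>1$ when it has jumps. For
every $q>0$, continuity fails for some open singular set of a one-dimensional
Brownian motion.
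\end{abstract}

\noindent {\bf AMS class:} 60H10, 60G44, 60G99, 93E20.

\section*{Introduction}

Let $(\Omega,\tri,(\tri_t),\Prb)$ be a filtered probability space which carries
a Brownian motion $W$ and a Poisson random measure $\mu$ with intensity
$\lambda(de)dt$. We consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)ds-\int_t^T Z_sdW_s
-\int_t^T\!\!\int_E U_s(e)\tmu(ds,de)-\int_t^T dM_s,
\end{equation}
where $M$ is a martingale orthogonal to $W$ and to the compensated measure
$\tmu$. The terminal value $\xi$ lies in $[0,+\infty]$, and $f$ decreases in $y$
at least like $-a_ty^{1+q}$ for some $q>0$. Such equations give the value of
liquidation problems in which a position must be closed on the event
$\{\xi=+\infty\}$, see \cite{AJK,KP16b}.

Kruse and Popier \cite{KP16b} constructed a minimal supersolution $Y$ of
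\eqref{eq:bsde} under the Conditions \textbf{(A)} recalled below. If
$\tri_{T-}=\tri_T$, it satisfies $\liminf_{t\to T}Y_t\ge\xi$. Popier \cite{P16}
studied two questions: the existence of the limit $Y_{T-}$, and the equality
$Y_{T-}=\xi$. The second is now called the \emph{continuity problem}.

Here is our answer for $f(y)=-y|y|^q$. Let $q>0$ and $\xi\geq 0$ be arbitrary,
suppose that $\tri_{T-}=\tri_T$, and put $p=1+1/q$. Then $Y_{T-}$ exists and
belongs to $\{\xi,+\infty\}$. \emph{The equality $Y_{T-}=\xi$ holds a.s.\ if and
only if there is a bounded $\tri_T$-measurable $\zeta\ge0$ such that
$\{\zeta>0\}=\{\xi<+\infty\}$ a.s.\ and}
\begin{equation}\label{eq:besov}
\E[\xi\zeta^p]<+\infty,\qquad
\int_0^T\frac{\E\big|\zeta-\E[\zeta|\tri_t]\big|^p}{(T-t)^p}\,dt<+\infty .
\end{equation}

\subsubsection*{Related literature}

The Brownian case with $f(y)=-y|y|^q$ was treated in \cite{P06}, for
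$\xi=\Phi(X_T)$ with $X$ a diffusion and $\cS=\{\Phi=+\infty\}$ closed. For
$q\le2$ the proof uses Malliavin calculus and the ellipticity of $X$. General
generators and jumps appear in \cite{P16}, whose statements we quote with the
numbering of the arXiv version. There the limit is obtained under a lower bound
(B) on $f$ and one of three restrictions on the jumps. Continuity is obtained
for $\xi=\Phi(X_T)$ under integrability conditions (A6*), (A8), (A9), which mean
$q>2$ for $-y|y|^q$, and under a condition (E): the boundary of $\cS$ is compact
and smooth, and the jumps of $X$ send $\cS$ into itself and away from its
boundary.

Later work deals with other special terminal values. Smooth path functionals are
considered in \cite{MP}, for $q>2$. The values $\infty\ind_{\tau\le T}$ and
$\infty\ind_{\tau>T}$, with $\tau$ a stopping time, are studied in
\cite{SKP,APS}; for the first one $q>1$ is required. Cacitti-Holland, Denis and
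Popier treat the Markovian case by Malliavin calculus, under a balance between
the growth of $f$ in $y$ and in $z$ \cite{CDPa}. In \cite{CDPb} they show with a
Poisson process that jumps can destroy continuity, the threshold being $q=1$.
Samuel, Popier and Sezer \cite{SPS} extend several of these results to random
horizons. They list the case $\xi=\infty\ind_A$, with an arbitrary event $A$, as
open even for a one-dimensional Brownian motion and a deterministic horizon.

We use several known ideas. Turning $Y$ into a supermartingale, and concluding
from $\E[x_tY_t]$ by Fatou's lemma, come from \cite{P06,P16}. Our test processes
are, up to a power, the strategies of the control problem in \cite{AJK,KP16b}.
Using the a priori estimate at a stopping time which is rarely close to $T$ is
the method of \cite{APS}. For $p=2$ the integral condition in \eqref{eq:besov} is
equivalent to the reachability condition of Bank, Soner and Vo{\ss}
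\cite[Lemma 5.4]{BSV}; it is a form of the fractional smoothness studied in
\cite{GGG}. Finally, for elliptic and parabolic equations with power absorption,
Marcus and V\'eron \cite{MV} and Gkikas and V\'eron \cite{GV} describe traces by
the fine topology of a Bessel capacity. Our criterion is a non Markovian analogue
of this description, although the proofs use no potential theory.

\subsubsection*{Contributions and decomposition of the paper}

Section \ref{sect:setting} contains the setting. The results are the following.
\begin{itemize}
\item In Section \ref{sect:limit} we prove that $Y_{T-}$ exists under
\textbf{(A)} alone. Under a condition weaker than (B), its only possible values
are $\xi$ and $+\infty$ (Theorem \ref{thm:limit}).
\item In Section \ref{sect:cont} we determine the event on which each value is
taken, for an arbitrary $\xi$ (Theorem \ref{thm:criterion} and Corollary
\ref{cor:besov}). We deduce continuity for closed singular sets, Markovian or
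not (Theorem \ref{thm:forward}). Neither ellipticity nor Condition (E) is needed.
\item Section \ref{sect:counter} gives counterexamples. The first shows that the
problem raised in \cite{SPS} has a negative answer for every $q$. The others
concern our hypotheses on the jumps. One of them also shows that
\cite[Theorem 3]{P16} needs an additional assumption when $1/a$ is unbounded and
depends on $\mu$.
\end{itemize}
The earlier proofs for general generators rest on weighted estimates of $Z$ and
$U$, which restrict $q$. We remove these terms by a change of measure, and we
keep its density close to one by a localisation on dyadic time intervals.

\section{Setting and known results}\label{sect:setting}

The filtration is complete and right-continuous. The Brownian motion $W$ is
$d$-dimensional, $E\subset\R^{d'}\setminus\{0\}$, and
$\int_E(1\wedge|e|^2)\lambda(de)<+\infty$. We write $\|\cdot\|_\lambda$ for the
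norm of $L^2(\lambda)$ and $\|\cdot\|_m$ for that of $L^m(\Omega)$. A process is
called \emph{integrable} if it belongs to $L^1((0,T)\times\Omega)$. Events are
compared up to null sets, $0\cdot\infty=0$, and $C$ denotes constants which do
not depend on the truncation level $n$ introduced below.

\subsubsection*{Assumptions}

The variable $\xi$ is $\tri_T$-measurable with values in $[0,+\infty]$. The
generator is defined for $(y,z,u)\in\R\times\R^d\times L^2(\lambda)$, it is
progressively measurable, and $f^0_t=f(t,0,0,0)\ge0$. Conditions \textbf{(A)}
are those of \cite{P16}, with the same normalisation of the monotonicity
constant.
\begin{enumerate}
\item[(A1)] $y\mapsto f(t,y,z,u)$ is continuous and non increasing.
\item[(A2)] $\Upsilon^K_t=\sup_{|y|\le K}|f(t,y,0,0)-f^0_t|$ is integrable for
every $K$.
\item[(A3)] $f$ is $L$-Lipschitz in $z$.
\item[(A4)] $f(t,y,z,u)-f(t,y,z,v)\le\int_E(u-v)\kappa\,d\lambda$ for some
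$\kappa=\kappa_t^{y,z,u,v}$ with $\kappa\ge-1$ and $|\kappa|\le\vartheta$, where
$\vartheta\in L^2(\lambda)$ is fixed.
\item[(A5)] There are $q>0$ and a positive progressive process $a$ such that
$f(t,y,z,u)\le f(t,0,z,u)-a_ty^{1+q}$ for $y\ge0$.
\item[(A6)] For some $\ell>1$ we have $\E\int_0^TA_s^\ell ds<+\infty$, where
\[
p=1+1/q,\qquad \alpha_s=(qa_s)^{-1/q},\qquad A_s=\alpha_s+(T-s)^pf^0_s .
\]
\item[(A7)] $\vartheta\in L^k(\lambda)$ for some $k>\max(2,\ell')$, where
$\ell'=\ell/(\ell-1)$.
\end{enumerate}
If $f$ does not depend on $u$ we take $\vartheta=0$. Some statements also use
\begin{enumerate}
\item[(A8)] $f^0$ is integrable.
\end{enumerate}
Put $\kappa^+[u]=\vartheta\ind_{u>0}-(1\wedge\vartheta)\ind_{u<0}$ and
$\kappa^-[u]=\kappa^+[-u]$. Condition (A4) gives
\begin{equation}\label{eq:kappa}
\int_E u\,\kappa^-[u]\,d\lambda\le f(t,y,z,v+u)-f(t,y,z,v)
\le\int_E u\,\kappa^+[u]\,d\lambda .
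\end{equation}

We follow the three examples of \cite{P16}.

\begin{xmpl}[Liquidation with a dark pool]\label{ex:pool}
Here $\lambda$ is finite, $\beta$ and $\gamma$ are non negative, and
\[
f(t,y,u)=-a_ty|y|^q+\gamma_t-\int_E(y+u)^+
\Big(1-\frac{\beta_t}{(((y+u)^+)^q+\beta_t^q)^{1/q}}\Big)d\lambda .
\]
\end{xmpl}

\begin{xmpl}[Pure power]\label{ex:toy}
$f(y)=-y|y|^q$.
\end{xmpl}

\begin{xmpl}[Power coefficients]\label{ex:power}
$f(t,y)=-(T-t)^\varsigma y|y|^q+(T-t)^{-\varpi}$, with $-1<\varsigma<q$ and
$\varpi<1$.
\end{xmpl}

\subsection{Known results}

Let $f_n=f-f^0+f^0\wedge n$. Under \textbf{(A)} the BSDE with data
$(\xi\wedge n,f_n)$ has a unique square integrable solution
$(Y^n,Z^n,U^n,M^n)$. Each $Y^n$ is c\`adl\`ag and bounded, and
$0\le Y^n\le Y^{n+1}$. The minimal supersolution is the increasing limit
\[
Y_t=\lim_{n\to\infty}Y^n_t .
\]
See \cite{KP16a}, \cite[Propositions 1--4]{KP16b} and \cite[Section 1.1]{P16}.
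These are the only facts on singular BSDE that we use.

\subsection{The filtration and the jumps}

We do not assume that $\tri_{T-}=\tri_T$. Instead we put
\[
\bxi=\E[\xi|\tri_{T-}],
\]
so that $\bxi=\xi$ when the filtration is left-continuous at $T$. Since $\mu$
has a.s.\ no atom at time $T$, we have $Y^n_{T-}=\E[\xi\wedge n|\tri_{T-}]$.
Hence
\begin{equation}\label{eq:lower}
\liminf_{t\to T}Y_t\ge\bxi .
\end{equation}

Let $\Pi$ be the conditional expectation, under the measure
$\Prb(d\omega)\mu(\omega;ds,de)$, given the predictable $\sigma$-field of
$\Omega\times[0,T]\times E$ (see \cite[Section III.3c]{JS}). The compensator of
$\int\!\!\int V\,d\mu$ is $\int\!\!\int\Pi(V)\,d\lambda\,ds$. The orthogonality
of $M^n$ means that $\langle M^{n,c},W\rangle=0$ and $\Pi(\Delta M^n)=0$. Thus
$U^n=\Pi(\Delta Y^n)$. Common jumps of $M^n$ and $\mu$ are allowed.

\section{Existence of a left limit}\label{sect:limit}

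The second part of the next theorem uses the following condition.

\medskip
\noindent\textbf{Assumption (B$_0$).} For every $K$ there is an integrable
process $\widehat\Upsilon^K$ such that
$f(t,0,0,u)-f(t,y,0,u)\le\widehat\Upsilon^K_t$ for all $y\in[0,K]$ and all $u$.

\begin{thrm}\label{thm:limit}
Assume {\rm\textbf{(A)}}.
\begin{enumerate}
\item The limit $Y_{T-}=\lim_{t\uparrow T}Y_t$ exists a.s.\ in $[0,+\infty]$,
and $Y_{T-}\ge\bxi$.
\item If {\rm (B$_0$)} holds, then a.s.\ either $Y_{T-}=\bxi$ or
$Y_{T-}=+\infty$.
\end{enumerate}
\end{thrm}

\begin{rmrk}
The first part is \cite[Theorem 2]{P16} without Assumption (B) and without the
three restrictions on the jumps. Assumption (B$_0$) follows from (B). By (A2) it
also holds whenever $f$ does not depend on $u$. Example \ref{ex:three} shows that
the second part is false without it.
\end{rmrk}

The idea is to apply a convex function which vanishes for large values, so that
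the growth of $f$ plays no role. Fix $K>0$ and define
\[
\Psi(y)=((K-y)^+)^2,\qquad \widetilde U^n=\Pi(Y^n\wedge K)-Y^n_-,\qquad
c_s=2K\Upsilon^K_s+2K^2(L^2+\|\vartheta\|_\lambda^2).
\]

\begin{lmm}\label{lem:sub}
For every $n$ the following process is a submartingale on $[0,T]$:
\[
\Psi(Y^n_t)+\int_0^tc_sds-\frac12\int_0^t\ind_{Y^n_{s-}<K}
\big(|Z^n_s|^2+\|\widetilde U^n_s\|_\lambda^2\big)ds .
\]
\end{lmm}

\begin{proof}
Write $\Psi_2(y,v)=\Psi(y+v)-\Psi(y)-\Psi'(y)v\in[0,v^2]$. If $\bar y=K-y>0$ and
$\kappa\ge-1$, then
\begin{equation}\label{eq:elem}
\Psi_2(y,v)+2\bar y\kappa v\ge\tfrac12(v\wedge\bar y)^2-2\bar y^2\kappa^2 .
\end{equation}
Indeed, for $v\le\bar y$ the difference of the two sides is
$\frac12(v+2\bar y\kappa)^2$. For $v\ge\bar y$ the left side equals
$-\bar y^2+2\bar y(1+\kappa)v$, which is non decreasing in $v$.

We apply It\^o's formula to $\Psi(Y^n)$. This is allowed because $\Psi'$ is
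Lipschitz \cite[Section IV.7]{Pro}. The terms due to $\langle M^{n,c}\rangle$, to
jumps outside the atoms of $\mu$, and to jumps starting from $Y^n_-\ge K$, are
non decreasing. Up to a martingale, what remains is a drift carried by
$\{Y^n_-<K\}$. With $\bar y=K-Y^n_{s-}$, it equals
\[
2\bar y f_n(s,Y^n_s,Z^n_s,U^n_s)+|Z^n_s|^2
+\int_E\Pi\big(\Psi_2(Y^n_-,\Delta Y^n)\big)d\lambda .
\]
By (A2), (A3) and \eqref{eq:kappa},
\[
f_n(s,Y^n_s,Z^n_s,U^n_s)\ge-\Upsilon^K_s-L|Z^n_s|
+\int_E\Pi\big(\kappa^-[U^n]\Delta Y^n\big)d\lambda .
\]
We now use $|z|^2-2\bar yL|z|\ge\frac12|z|^2-2\bar y^2L^2$, then
\eqref{eq:elem} with $v=\Delta Y^n$, and Jensen's inequality for $\Pi$. Since
$\Delta Y^n\wedge\bar y=Y^n\wedge K-Y^n_-$, the drift is at least
$\frac12(|Z^n_s|^2+\|\widetilde U^n_s\|^2_\lambda)-c_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
1. By Lemma \ref{lem:sub}, the processes
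$K^2-\Psi(Y^n_t)+\E[\int_t^Tc_sds|\tri_t]$ are non negative c\`adl\`ag
supermartingales. They increase with $n$, so their limit is c\`adl\`ag
\cite[Theorem VI.18]{DM}. Hence $Y\wedge K=K-\Psi(Y)^{1/2}$ is c\`adl\`ag on
$[0,T]$ for every integer $K$. This gives the limit, and \eqref{eq:lower} gives
the inequality.

2. Fix $K$ and $t_0<T$, and let $\tau=\inf\{s\in[t_0,T):Y_s\ge K\}\wedge T$. A
countable family of the events $\{\tau=T\}$ covers $\{Y_{T-}<+\infty\}$. So it
is enough to prove that $Y_{T-}=\bxi$ on $\{\tau=T\}$.

Let $w^n=\Pi((Y^n-K)^+)$. Then $U^n=\widetilde U^n+w^n$, and $w^n\geq 0$
increases with $n$. Let $O$ be the event that $\mu$ has an atom at time $\tau$,
and let $t\in[t_0,T)$. Since $Y^n<K$ on $[t_0,\tau)$,
\begin{equation}\label{eq:overshoot}
\E\Big[\ind_{\tau>t}\int_t^\tau\!\!\int_Ew^n_s\,d\lambda\,ds\Big]
=\E\big[\ind_{\tau>t}\ind_O(Y^n_\tau-K)^+\big]<+\infty .
\end{equation}
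For $s\in[t_0,\tau)$ put
\begin{align*}
H^n_s&=f^0_s\wedge n+f(s,0,0,w^n_s)-f^0_s+\int_Ew^n_s\,d\lambda,\\
R^n_s&=f(s,Y^n_s,Z^n_s,U^n_s)-f(s,0,0,w^n_s),
\end{align*}
and let $\Theta^n=Y^n_\tau-\ind_O(Y^n_\tau-K)^+$. The truncated BSDE and
\eqref{eq:overshoot} give
\begin{equation}\label{eq:mono}
\E[\ind_{\tau>t}Y^n_t]
=\E\Big[\ind_{\tau>t}\Big(\Theta^n+\int_t^\tau H^n_sds+\int_t^\tau R^n_sds\Big)\Big].
\end{equation}
Both $\Theta^n$ and $H^n$ are non negative and increase with $n$. For $H^n$ this
follows from \eqref{eq:kappa} and $\kappa^-\ge-1$. Call their limits $\Theta$ and
$H$. By (A1), (A3), (A4) and (B$_0$),
\[
|R^n_s|\le\widehat\Upsilon^K_s+L|Z^n_s|
+\|\vartheta\|_\lambda\|\widetilde U^n_s\|_\lambda .
\]
Lemma \ref{lem:sub} bounds
$\E\int_{t_0}^\tau(|Z^n_s|^2+\|\widetilde U^n_s\|^2_\lambda)ds$ uniformly in $n$.
So the contribution of $R^n$ to \eqref{eq:mono} is at most
$\eps(t)=\E\int_t^T\widehat\Upsilon^K_sds+C\sqrt{T-t}$ in absolute value. By
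monotone convergence,
\[
\Big|\E[\ind_{\tau>t}Y_t]
-\E\Big[\ind_{\tau>t}\Big(\Theta+\int_t^\tau H_sds\Big)\Big]\Big|\le\eps(t).
\]
The first expectation is at most $K$. Taking $t=t_0$, we see that $\Theta$ and
$\int_{t_0}^\tau H_sds$ are integrable on $\{\tau>t_0\}$. We can therefore let
$t\to T$ by dominated convergence. On $\{\tau=T\}\in\tri_{T-}$ we have
$\Theta=\xi$, so that
\[
\E[\ind_{\tau=T}Y_{T-}]=\E[\ind_{\tau=T}\,\xi]=\E[\ind_{\tau=T}\,\bxi]\leq K.
\]
Since $Y_{T-}\ge\bxi$, the two variables coincide on $\{\tau=T\}$.
\end{proof}

\section{Continuity at time $T$}\label{sect:cont}

Conditions \textbf{(A)} hold throughout this section. We put
$t_i=(1-2^{-i})T$ for $i\geq 0$.

\subsection{A necessary and sufficient condition}

The growth of $f$ is measured by a \emph{gauge}. This is a progressive function
$g(t,y)$, continuous in $y\ge0$, such that $g(t,y)/y^{1+q}$ is non decreasing in
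$y$ and
\[
a_ty^{1+q}\le g(t,y)\le f(t,0,z,u)-f(t,y,z,u)\qquad\text{for all }y\ge0,\ z,\ u.
\]
By (A5) one can always take $g(t,y)=a_ty^{1+q}$. By (A2), $g(\cdot,K)$ is
integrable for every $K$. For $x\in[0,1]$ and $v\in\R$ let
\[
\cL(t,x,v)=\sup_{y\ge0}\big(|v|y-xg(t,y)\big).
\]
This function is convex, lower semicontinuous and positively homogeneous in
$(x,v)$. Maximising in $y$ we find
\begin{equation}\label{eq:young}
\cL(t,\phi^p,p\phi^{p-1}v)\le\alpha_t|v|^p,\qquad \phi\in[0,1],
\end{equation}
with equality if $g(t,y)=a_ty^{1+q}$ and $\phi>0$.

\begin{dfntn}
A \emph{test process} is an adapted, absolutely continuous process $x$ with
values in $[0,1]$, defined on $[t_0,T]$ for some deterministic $t_0<T$. For
$t\ge t_0$ put
\[
\cC_t(x)=\xi x_T+\int_t^T\big(\cL(s,x_s,\dot x_s)+f^0_sx_s\big)ds .
\]
The \emph{cost} of $x$ is $\cC_{t_0}(x)$. The \emph{regular set} $\cR$ is the
essential union of the events $\{x_T>0\}$, over all test processes whose cost
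has a finite expectation.
\end{dfntn}

For $g(t,y)=a_ty^{1+q}$ the process $x^{1/p}$ is a position in the liquidation
problem. Then $\cR$ is the set of scenarios in which some strategy of finite
expected cost keeps an open position at time $T$. The set $\cR$ does not involve
the dependence of $f$ on $z$ and $u$.

We need two more conditions. The first one says that the gauge gives the true
growth of $f$. The second one makes jumps close to $T$ harmless.

\medskip
\noindent\textbf{Assumption (G).} There are $C_1\ge1$ and a non negative
integrable process $\Upsilon$ such that
$f(t,0,z,u)-f(t,y,z,u)\le C_1g(t,y)+\Upsilon_t$ for all $y\ge0$, $z$, $u$.

\medskip
\noindent\textbf{Assumption (J).} There are $r\in[\ell,+\infty]$ and
$\nu>1/q+1/r$ such that
\[
\int_0^T(T-s)^{-\nu}\,\bar A(s)\,ds<+\infty,\qquad\text{where }
\bar A(s)=\big\|\E[A_s^\ell|\sigma(\mu)]^{1/\ell}\big\|_r\le\|A_s\|_r .
\]

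\begin{thrm}\label{thm:criterion}
Assume {\rm\textbf{(A)}} and fix a gauge $g$.
\begin{enumerate}
\item If the cost of a test process $x$ belongs to $L^m(\Omega)$ for some
$m>k/(k-1)$, then $Y_{T-}=\bxi<+\infty$ a.s.\ on $\{x_T>0\}$.
\item Suppose that $f$ does not depend on $u$, or that {\rm(J)} holds. Then
$Y_{T-}=\bxi<+\infty$ a.s.\ on $\cR$.
\item If {\rm(G)} holds in addition to the hypothesis of 2, then a.s.
\[
Y_{T-}=\bxi\ \text{ on }\cR,\qquad Y_{T-}=+\infty\ \text{ outside }\cR .
\]
In particular $Y_{T-}=\bxi$ a.s.\ if and only if $\cR=\{\bxi<+\infty\}$.
\end{enumerate}
\end{thrm}

\begin{rmrk}[on Assumptions (G) and (J)]\label{rem:J}\hfill
\begin{enumerate}
\item (G) holds with $g=ay^{1+q}$ in Examples \ref{ex:pool} to \ref{ex:power}.
Linear terms are allowed, since $py\le a_ty^{1+q}+\alpha_t$. Faster growth is
allowed too: for $f(y)=1-e^y$, take
$g(y)=y^{1+q}\inf_{y'\ge y}(e^{y'}-1)/y'^{\,1+q}$.
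\item (J) holds if $A$ is bounded and $q>1$. In Example \ref{ex:power} it holds
if $q>1+\varsigma$. By H\"older's inequality, it follows from (A6) if
$1/q+2/\ell<1$.
\item Conditions (A6*) and (A9) of \cite{P16} state that
$\E\int_0^T(T-s)^{\eta-1}A_s^\ell ds$ is finite for some $\eta<1$ with
$1/q+1/\ell'+\eta/\ell<1/2$. If $A$ is independent of $\mu$, they imply (J) with
$r=+\infty$ and any $\nu\in(1/q,1-\eta/\ell)$, again by H\"older's inequality.
\end{enumerate}
\end{rmrk}

For power growth with bounded coefficients, the regular set can be read directly
from $\xi$. Let $\cB$ be the set of $\tri_T$-measurable variables $\zeta$ with
values in $[0,1]$ which satisfy \eqref{eq:besov}.

\begin{crllr}\label{cor:besov}
Assume the hypotheses of Theorem \ref{thm:criterion}.3 with
$g(t,y)=a_ty^{1+q}$. Assume also {\rm(A8)}, and that $a$ and $1/a$ are bounded.
\begin{enumerate}
\item $\cR$ is the largest event of the form $\{\zeta>0\}$ with $\zeta\in\cB$.
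Hence $Y_{T-}=\bxi$ a.s.\ if and only if $\{\bxi<+\infty\}=\{\zeta>0\}$ for some
$\zeta\in\cB$.
\item $Y_{T-}=+\infty$ a.s.\ on the event
$\big\{\int_0^T(T-t)^{-p}\,\Prb(\xi=+\infty|\tri_t)\,dt=+\infty\big\}$.
\end{enumerate}
\end{crllr}

\subsection{Terminal values given by a forward process}

\noindent\textbf{Assumption (D$^*$).} $X$ is an adapted c\`adl\`ag process with
values in $\R^d$ and
\[
dX_t=b_tdt+\sigma_tdW_t+\int_Eh_t(e)\tmu(dt,de).
\]
The coefficients are predictable. For each $R$ there is a constant $C_R$ such
that $|b_t|+|\sigma_t|\le C_R$ and $|h_t(e)|\le C_R(1\wedge|e|)$ when
$\sup_{s<t}|X_s|\le R$.

\medskip
This covers Assumptions (D) of \cite{P16}. For $\rho>0$ let
$\Omega_j(\rho)=\{\sup_{t_j\le s\le T}|X_s-X_{t_j}|\le\rho\}$. For $m\ge1$ we
introduce the following condition.

\medskip
\noindent\textbf{Assumption (C$^m$).} A.s.\ on $\{\xi<+\infty\}$ there is a
rational $\rho>0$ such that
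$\limsup_{j\to\infty}\E[\xi^m\ind_{\Omega_j(\rho)}|\tri_{t_j}]<+\infty$.

\begin{rmrk}\label{rem:C}
Assumption (C$^m$) holds in the two following situations. In both we use that
$X_T=X_{T-}$ a.s.
\begin{enumerate}
\item $\xi=\Phi(X_T)$, the set $\cS=\{\Phi=+\infty\}$ is closed, and
$\xi^m\ind_B(X_T)$ is integrable for each closed ball $B\subset\cS^c$. For $m=1$
this is implied by Conditions (C) of \cite{P16}. Indeed, take $B$ in a countable
family, with $X_T$ in its interior. For small $\rho$ and large $j$, the
conditional expectation in (C$^m$) is at most the convergent martingale
$\E[\xi^m\ind_B(X_T)|\tri_{t_j}]$.
\item $\xi=\Phi(X)$ for a Borel functional $\Phi$ which is bounded near each path
where it is finite, for the uniform norm. Examples are upper semicontinuous
functionals, such as $\infty\ind_\cS$ for a closed set of paths $\cS$. Indeed,
given $\tri_{t_j}$, the law of $X$ is carried by paths which agree with
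$X(\omega)$ up to $t_j$. For large $j$, those which satisfy the constraint
defining $\Omega_j(\rho)$ are within $2\rho$ of $X(\omega)$.
\end{enumerate}
\end{rmrk}

\begin{thrm}\label{thm:forward}
Assume {\rm\textbf{(A)}} and {\rm(D$^*$)}. Then $Y_{T-}=\bxi$ a.s.\ in each of
the following cases.
\begin{itemize}
\item {\bf Case 1.} {\rm(A8)} and {\rm(C$^1$)} hold. Moreover either {\rm(J)}
holds, or $h=0$ and $f$ does not depend on $u$.
\item {\bf Case 2.} $h=0$, $\int_0^Tf^0_sds\in L^\ell(\Omega)$, and
{\rm(C$^\ell$)} holds.
\item {\bf Case 3.} {\rm(C$^1$)} holds, $\lambda$ is finite, and there is an
integrable process $f^1\geq 0$ such that, for all $y\ge0$, $z$ and $u$,
\begin{equation}\label{eq:pool}
f(t,y,z,u)+\int_Eu\,d\lambda\le-a_ty^{1+q}+f^1_t .
\end{equation}
\end{itemize}
\end{thrm}

\noindent\textbf{Back to the examples.} Let $\xi$ satisfy (C$^1$).
\begin{itemize}
\item In Example \ref{ex:pool} the integrand is at least $y+u-\beta_t$. So
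\eqref{eq:pool} holds with $f^1=\gamma+\int_E\beta\,d\lambda$. If this process is
integrable, continuity holds for every $q>0$, even when $X$ jumps.
\item In Examples \ref{ex:toy} and \ref{ex:power}, continuity holds for all
admissible parameters if $X$ is continuous. With jumps it holds for $q>1$ and for
$q>1+\varsigma$ respectively. The ranges in \cite{P16} are $q>2$ and
$q>2(1+\varsigma)$. The new ranges are optimal, by Example \ref{ex:poisson}.
\end{itemize}

\subsection{Change of measure and localisation}

For $t<T$, let $\cD_t$ be the set of solutions on $[t,T]$ of
\begin{equation}\label{eq:D}
dD_s=D_{s-}\Big(\theta_sdW_s+\int_E\kappa_s(e)\tmu(ds,de)\Big),\qquad D_t=1,
\end{equation}
where $\theta$ and $\kappa$ are predictable, $|\theta|\le L$, $\kappa\ge-1$ and
$|\kappa|\le\vartheta$. These processes are non negative, and $1\in\cD_t$. Since
$(1+\kappa)^k-1-k\kappa\le C(\vartheta^2+\vartheta^k)$, It\^o's formula shows
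that $e^{-Cs}D_s^k$ is a supermartingale for a suitable $C$. The same holds with
the exponent $2$. So $D$ is a martingale and, uniformly over $\cD_t$,
\begin{equation}\label{eq:moments}
\E[D_T^m|\tri_{\tau}]\le CD_{\tau}^m\quad(1\le m\le k),\qquad
\|D_T-1\|_2^2\le e^{C(T-t)}-1,
\end{equation}
for every stopping time $\tau$ with values in $[t,T]$.

\begin{lmm}\label{lem:test}
Let $G^n_s=f(s,0,Z^n_s,U^n_s)-f(s,Y^n_s,Z^n_s,U^n_s)$. For each $n$ and $t<T$
there is $D\in\cD_t$ such that, for every test process $x$ defined on $[t,T]$,
\begin{equation}\label{eq:locmart}
DxY^n+\int_t^\cdot D_s\big[x_s(f^0_s\wedge n-G^n_s)-\dot x_sY^n_s\big]ds
\end{equation}
is a local martingale on $[t,T]$, and
\begin{equation}\label{eq:test}
\E[x_tY^n_t]\le\E[D_T\,\cC_t(x)] .
\end{equation}
\end{lmm}

\begin{proof}
Let $D$ solve \eqref{eq:D}. Since $U^n=\Pi(\Delta Y^n)$, the compensator of
$[D,Y^n]$ is $\int D(\theta\cdot Z^n+\int_E\kappa U^nd\lambda)ds$. So, up to a
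local martingale,
\begin{equation}\label{eq:product}
d(DY^n)_s=-D_s\Big(f_n(s,Y^n_s,Z^n_s,U^n_s)-\theta_s\cdot Z^n_s
-\int_E\kappa_sU^n_s\,d\lambda\Big)ds .
\end{equation}
By (A3) and \eqref{eq:kappa} we can choose $\theta$ with $|\theta|\le L$, and a
convex combination $\kappa$ of $\kappa^+[U^n]$ and $\kappa^-[U^n]$, such that
\[
f(s,0,Z^n_s,U^n_s)-f^0_s=\theta_s\cdot Z^n_s+\int_E\kappa_sU^n_s\,d\lambda .
\]
After a change on a $ds\otimes d\Prb$-null set, $\theta$ and the weight of this
combination are predictable. This proves the first claim.

We have $G^n_s\ge g(s,Y^n_s)$, so the bracket in \eqref{eq:locmart} is at most
$\cL(s,x_s,\dot x_s)+f^0_sx_s$. We localise and take expectations. Since $Y^n$ is
bounded and $\sup D$ is integrable, dominated convergence gives
\[
\E[x_tY^n_t]\le\E\Big[D_Tx_T\xi
+\int_t^TD_s\big(\cL(s,x_s,\dot x_s)+f^0_sx_s\big)ds\Big].
\]
This is \eqref{eq:test}, because $D$ is a martingale.
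\end{proof}

A test process can be driven to zero after a stopping time $\tau$ with values in
$[t,T]$. Put $x^{[\tau]}_s=x_s$ for $s\le\tau$, and
$x^{[\tau]}_s=x_\tau\big(\frac{T-s}{T-\tau}\big)^p$ for $s>\tau$. By
\eqref{eq:young},
\begin{equation}\label{eq:kill}
\cC_t(x^{[\tau]})\le\ind_{\tau=T}\,\xi x_T
+\int_t^\tau\big(\cL(s,x_s,\dot x_s)+f^0_sx_s\big)ds+\Xi_\tau,
\end{equation}
where
\[
\Xi_\tau=\frac{\ind_{\tau<T}}{(T-\tau)^p}\int_\tau^TA_sds .
\]
With $x=1$ and $\tau=t$, the estimates \eqref{eq:test}, \eqref{eq:kill} and
\eqref{eq:moments} show that $\E Y_t<+\infty$ for $t<T$.

The next lemma is the key step. It confines an It\^o process to a small ball, at
a small expected cost $\Xi_\tau$. The exit time from the ball would be too often
close to $T$. We stop instead as soon as the process oscillates too much on one
dyadic interval. Let $\varrho(e)=\vartheta(e)+(1\wedge|e|)$, so that
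$\varrho\in L^2(\lambda)$.

\begin{lmm}\label{lem:loc}
For each $C_0$ there is a sequence $\delta_j\to0$ with the following property.
Let $N$ be a process on $[t_j,T]$, with values in $\R$ or $\R^d$, such that
\[
N_{t_j}=0,\qquad dN_s=b_sds+\sigma_sdW_s+\int_Eh_s(e)\tmu(ds,de),
\]
where the coefficients are predictable, $|b|,|\sigma|\le C_0$ and
$|h|\le C_0\varrho$. Suppose that $h=0$ or that {\rm(J)} holds. Then there is a
stopping time $\tau$ with values in $(t_j,T]$ such that:
\begin{enumerate}
\item $|N|\le\delta_j$ on $[t_j,\tau)$, and $\Prb(\tau<T)\le\delta_j$;
\item $\E[D_T\,\Xi_\tau]\le\delta_j$ for every $D\in\cD_{t_j}$;
\item if $h=0$, then $\Xi_\tau\in L^m(\Omega)$ for every $m<\ell$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix $\eps\in(0,1/4)$. If (J) holds, we also require $2\eps\le\nu-1/q-1/r$. Let
$I_i=(t_i,t_{i+1}]$. Define $\tau$ as the first time $s$ such that $s\in I_i$ and
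$|N_s-N_{t_i}|\ge2^{-\eps i/2}$ for some $i\ge j$. Put $\tau=T$ if there is no
such time. Then $|N|\le\sum_{i\ge j}2^{-\eps i/2}$ on $[t_j,\tau)$. The constants
below depend only on $C_0$, $\eps$ and the data of the BSDE.

\emph{Step 1: the event $\{\tau\in I_i\}$.} Let $E_i=\{\varrho>2^{-\eps i}\}$.
Then $\lambda(E_i)\le C2^{2\eps i}$ and
$\int_{E_i}\varrho\,d\lambda\le C2^{\eps i}$. Put $J_i=\emptyset$ if $h=0$, and
$J_i=\{\mu(I_i\times E_i)\ge1\}$ otherwise. Thus
\begin{equation}\label{eq:Ji}
\Prb(J_i)\le C2^{-(1-2\eps)i}.
\end{equation}
Outside $J_i$, the process $N-N_{t_i}$ coincides on $I_i$ with the sum of a drift
bounded by $C2^{-(1-\eps)i}$ and of the martingale
$\int\sigma dW+\int\!\!\int_{E\setminus E_i}h\,d\tmu$. This martingale has jumps
bounded by $C2^{-\eps i}$, and its predictable bracket is at most $C2^{-i}$.

Recall Bernstein's inequality \cite{DvZ}: a real martingale which starts at $0$,
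with jumps bounded by $c$ and predictable bracket bounded by $v$, reaches the
level $y$ with probability at most $\exp(-y^2/(2v+2cy))$. We apply it to each
coordinate and to its opposite. For $B_i=\{\tau\in I_i\}\setminus J_i$ we obtain
\begin{equation}\label{eq:Bi}
\Prb(B_i)\le C\exp(-2^{\eps i/2}/C).
\end{equation}
The bounds \eqref{eq:Ji} and \eqref{eq:Bi} are summable, which proves 1.

\emph{Step 2: the cost on $B_i$.} If $\tau\in I_i$, then $T-\tau\ge2^{-i-1}T$.
Hence $\Xi_\tau\le C(\Xi'+\Xi'')$ with
\[
\Xi'=\sum_{i\ge j}2^{pi}\ind_{B_i}\int_0^TA_sds,\qquad
\Xi''=\sum_{i\ge j}2^{pi}\ind_{J_i}\int_{t_i}^TA_sds .
\]
For $1\leq m<\ell$, H\"older's inequality and (A6) give
$\|\Xi'\|_m\le C\sum_{i\ge j}2^{pi}\Prb(B_i)^{1/m-1/\ell}$. By \eqref{eq:Bi} this
is the tail of a convergent series, which proves 3. Since $k/(k-1)<\ell$, it also
follows from \eqref{eq:moments} that $\E[D_T\Xi']\to0$ as $j\to\infty$, uniformly
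in $N$ and $D$.

\emph{Step 3: the cost on $J_i$, under} (J). We apply \eqref{eq:moments} at the
first atom of $\mu$ in $I_i\times E_i$, and then the compensation formula. With
(A7) this gives
\[
\E[D_T^{\ell'}\ind_{J_i}]\le
C\,\E\int_{I_i}\int_{E_i}D_{s-}^{\ell'}(1+\vartheta)^{\ell'}d\lambda\,ds
\le C2^{-i}\int_{E_i}(1+\vartheta^k)d\lambda\le C2^{-(1-2\eps)i}.
\]
Since $J_i\in\sigma(\mu)$, we have
$\|\ind_{J_i}A_s\|_\ell\le\Prb(J_i)^{1/\ell-1/r}\bar A(s)$. Therefore
\[
2^{pi}\,\E[D_T\ind_{J_i}A_s]\le
C2^{pi}\,2^{-(1-2\eps)(1-1/r)i}\bar A(s)\le C2^{\nu i}\bar A(s).
\]
Summing over $i$, we get
$\E[D_T\Xi'']\le C\int_{t_j}^T(T-s)^{-\nu}\bar A(s)ds$, which tends to $0$. This
proves 2.
\end{proof}

We shall apply the lemma to the densities themselves. Suppose that $f$ does not
depend on $u$ or that (J) holds. For $D\in\cD_{t_j}$, take
\[
N=\int_{t_j}^\cdot(D_{s-}\wedge2)
\Big(\theta_sdW_s+\int_E\kappa_s(e)\tmu(ds,de)\Big),\qquad C_0=2(L+1).
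\]
We have $D=1+N$ up to and including the first time when $D$ exceeds $2$. So, if
$j$ is so large that $\delta_j\le1/2$, the stopping time of Lemma \ref{lem:loc}
satisfies
\begin{equation}\label{eq:Dclose}
|D_s-1|\le\delta_j\ \text{ for }s<\tau,\qquad
|D_T-1|\le\delta_j\ \text{ on }\{\tau=T\}.
\end{equation}
The sequence $(\delta_j)$ does not depend on $D$.

\subsection{Proof of Theorem \ref{thm:criterion}}

We start with an observation. Let $x$ be a test process such that
\begin{equation}\label{eq:goal}
\liminf_{t\to T}\E[x_tY_t]\le\E[x_T\xi]<+\infty .
\end{equation}
By Theorem \ref{thm:limit} and Fatou's lemma,
$\E[x_TY_{T-}]\le\E[x_T\xi]=\E[x_T\bxi]$. As $Y_{T-}\ge\bxi$, we conclude that
$Y_{T-}=\bxi<+\infty$ on $\{x_T>0\}$.

\medskip
\noindent\textbf{Proof of 1.} Let $m'<k$ be the conjugate exponent of $m$. By
\eqref{eq:test},
\[
\E[x_tY^n_t]\le\E[\cC_t(x)]
+\|\cC_{t_0}(x)\|_m\sup_{D\in\cD_t}\|D_T-1\|_{m'} .
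\]
By \eqref{eq:moments} and interpolation, the supremum tends to $0$ as $t\to T$.
Letting $n\to\infty$ and then $t\to T$, we get \eqref{eq:goal}.

\medskip
\noindent\textbf{Proof of 2.} Let $x$ have a finite expected cost, and let $j$ be
large. For each $n$, take $D\in\cD_{t_j}$ from Lemma \ref{lem:test}, and $\tau$ as
in \eqref{eq:Dclose}. We apply \eqref{eq:test} to $x^{[\tau]}$. By
\eqref{eq:kill} and Lemma \ref{lem:loc},
\begin{align*}
\E[x_{t_j}Y^n_{t_j}]
&\le\E\Big[\ind_{\tau=T}D_T\,\xi x_T
+\int_{t_j}^\tau D_s\big(\cL(s,x_s,\dot x_s)+f^0_sx_s\big)ds\Big]
+\E[D_T\Xi_\tau]\\
&\le(1+\delta_j)\,\E[\cC_{t_j}(x)]+\delta_j .
\end{align*}
The last bound does not depend on $n$, and it tends to $\E[x_T\xi]$ as
$j\to\infty$. So \eqref{eq:goal} holds. As $\cR$ is a countable union of such
events $\{x_T>0\}$, the claim follows.

\medskip
\noindent\textbf{Proof of 3.} We must show that $\{Y_{T-}<+\infty\}\subset\cR$.
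Let $\bar g(s,y)=g(s,y)/y$, with $\bar g(s,0)=0$. This function is non decreasing
in $y$. For $c\ge1$ we have
\begin{equation}\label{eq:delta2}
\cL(s,1,c\,\bar g(s,y))\le c^p\,\cL(s,1,\bar g(s,y))\le c^pg(s,y).
\end{equation}
For the first inequality, replace the variable $y'$ in the supremum by
$c^{1/q}y'$, and use $g(s,c^{1/q}y')\ge c^pg(s,y')$. For the second, note that
$y'(\bar g(s,y)-\bar g(s,y'))$ is non positive if $y'\ge y$, and at most $g(s,y)$
if $y'\le y$.

\emph{Step 1: strategies for the truncated problems.} Fix $j$ with
$\delta_j\le1/2$. For each $n$, take $D$ and $\tau=\tau_n$ as in the proof of 2,
and put
\[
x^n_t=\exp\Big(-2C_1\int_{t_j}^t\bar g(s,Y^n_s)ds\Big),\qquad
\chi_j=\exp\Big(-2C_1\int_{t_j}^T\bar g(s,Y_s)ds\Big)\le x^n_T .
\]
By (G), the bracket in \eqref{eq:locmart} for $x=x^n$ is at least
$x^n_s(f^0_s\wedge n+g(s,Y^n_s))-\Upsilon_s$. We stop at $\tau_n$, localise, and
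use \eqref{eq:Dclose}. This gives
\[
\E\Big[\ind_{\tau_n=T}(\xi\wedge n)x^n_T
+\int_{t_j}^{\tau_n}x^n_s\big(f^0_s\wedge n+g(s,Y^n_s)\big)ds\Big]
\le2\,\E Y_{t_j}+4\,\E\int_0^T\Upsilon_sds .
\]
By \eqref{eq:delta2}, $\cL(s,x^n_s,\dot x^n_s)\le(2C_1)^px^n_s\,g(s,Y^n_s)$. Let
$\cC^n$ be the cost on $[t_j,T]$ in which $\xi$ and $f^0$ are replaced by
$\xi\wedge n$ and $f^0\wedge n$. Let $\hat x^n=(x^n)^{[\tau_n]}$. From
\eqref{eq:kill}, and from Lemma \ref{lem:loc} with the density $1$, we obtain a
constant $C(j)$ independent of $n$ such that
\begin{equation}\label{eq:bounded}
\E[\cC^n(\hat x^n)]\le C(j),\qquad \hat x^n_T\ge\chi_j\ind_{\tau_n=T},\qquad
\Prb(\tau_n=T)\ge1-\delta_j .
\end{equation}

\emph{Step 2: passage to the limit.} For $x\in[0,1]$ and every $K$ we have
$K|v|\le\cL(s,x,v)+g(s,K)$, and $g(\cdot,K)$ is integrable. So the derivatives of
the $\hat x^n$ are uniformly integrable on $[t_j,T]\times\Omega$. We apply the
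Dunford--Pettis theorem and Mazur's lemma to the pairs
$(d\hat x^n/ds,\ind_{\tau_n=T})$. For each $i$ we find a convex combination of
the pairs with $n\ge i$, and these combinations converge in $L^1\times L^1$ to a
pair $(v,\eta)$, with $v$ progressive. Along a subsequence the convergence holds
almost everywhere, and the corresponding combinations of the $\hat x^n$ converge
a.s.\ uniformly to $x=1+\int_{t_j}^\cdot v_sds$.

Thus $x$ is a test process. The functional $\cC^n$ is convex and increases with
$n$, and $\cL$ is lower semicontinuous. By \eqref{eq:bounded} and Fatou's lemma,
$\E[\cC^n(x)]\le C(j)$ for every $n$. Hence $x$ has a finite expected cost.
Moreover $x_T\ge\chi_j\eta$, with $0\le\eta\le1$ and $\E\eta\ge1-\delta_j$.
Consequently
\[
\Prb\big(\{\chi_j>0\}\setminus\cR\big)\le\Prb(\eta=0)\le\delta_j .
\]
The events $\{\chi_j>0\}$ increase with $j$, so they are all contained in $\cR$.
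They cover $\{Y_{T-}<+\infty\}$, because $\bar g(\cdot,K)$ is integrable for every
$K$. \qed

\begin{proof}[Proof of Corollary \ref{cor:besov}]
We write $\zeta_t=\E[\zeta|\tri_t]$, and we use Hardy's two inequalities: if
$\psi\in L^p(0,T)$, then the functions
\[
t\mapsto\frac1{T-t}\int_t^T\psi(s)ds\qquad\text{and}\qquad
t\mapsto\int_0^t\frac{\psi(s)}{T-s}ds
\]
belong to $L^p(0,T)$.

Let $x$ be a test process of finite expected cost, and let $\zeta=x_T^{1/p}$.
Then $\E[\xi\zeta^p]<+\infty$. Put $v=p^{-1}x^{1/p-1}|\dot x|\ind_{x>0}$. By the
equality case of \eqref{eq:young}, $\E\int_{t_0}^Tv_s^pds<+\infty$.
Differentiating $(x+\eps)^{1/p}$ and letting $\eps\to0$, we get
$|\zeta-x_t^{1/p}|\le\int_t^Tv_sds$. Hence, for $t\ge t_0$,
\[
\|\zeta-\zeta_t\|_p\le2\|\zeta-x_t^{1/p}\|_p\le2\int_t^T\|v_s\|_p\,ds .
\]
The first Hardy inequality shows that $\zeta\in\cB$.

Conversely, let $\zeta\in\cB$. Then $\psi(t)=\|\zeta-\zeta_t\|_p/(T-t)$ is in
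$L^p(0,T)$, which forces $\zeta_{T-}=\zeta$. The process
$\phi_t=(T-t)\int_0^t\zeta_s(T-s)^{-2}ds$ takes values in $[0,1]$ and tends to
$\zeta$ as $t\to T$. Its derivative is
\[
\dot\phi_t=\frac{\zeta_t-\zeta}{T-t}+\frac\zeta T
-\int_0^t\frac{\zeta_s-\zeta}{(T-s)^2}ds .
\]
By the second Hardy inequality, $\E\int_0^T|\dot\phi_t|^pdt<+\infty$. By
\eqref{eq:young} and (A8), $x=\phi^p$ has a finite expected cost, and
$x_T=\zeta^p$.

So $\cR$ is the essential union of the events $\{\zeta>0\}$, $\zeta\in\cB$. It is
the union of countably many of them, given by variables $\zeta^i$. If the numbers
$c_i>0$ are small enough, Minkowski's inequality shows that
$\zeta=\sum_ic_i\zeta^i$ belongs to $\cB$. Then $\cR=\{\zeta>0\}$, which proves 1.

This variable $\zeta$ vanishes on $\{\xi=+\infty\}$. Therefore
$\E|\zeta-\zeta_t|^p\ge\E[\zeta_t^p\,\Prb(\xi=+\infty|\tri_t)]$, and a.s.
\[
\int_0^T(T-t)^{-p}\zeta_t^p\,\Prb(\xi=+\infty|\tri_t)\,dt<+\infty .
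\]
On $\cR$ we have $\zeta_t\to\zeta>0$, and 2 follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forward}}

We take $g=ay^{1+q}$. Let $m=\ell$ in Case 2, and $m=1$ otherwise. Fix a rational
$\rho\in(0,1)$ and an integer $R$, and put
\[
\Gamma_j=\Big\{\sup_{s\le t_j}|X_s|\le R,\quad
\E[\xi^m\ind_{\Omega_j(\rho)}|\tri_{t_j}]\le R\Big\}\in\tri_{t_j}.
\]
By (C$^m$), the events $\liminf_j\Gamma_j$ cover $\{\xi<+\infty\}$ as $\rho$ and
$R$ vary. So they cover $\{\bxi<+\infty\}$. On $\{\bxi=+\infty\}$ the result
follows from \eqref{eq:lower}. It is therefore enough to prove that
\begin{equation}\label{eq:enough}
\lim_{j\to\infty}\Prb\big(\Gamma_j\cap\{Y_{T-}\ne\bxi\}\big)=0 .
\end{equation}

\medskip
\noindent\textbf{Cases 1 and 2.} Let $\psi_s$ be the indicator function of
$\{\sup_{t<s}|X_t|\le R+1\}$. By (D$^*$), Lemma \ref{lem:loc} applies to
$N=\int_{t_j}^\cdot\psi_sdX_s$, with a constant $C_0$ independent of $j$. Let
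$\tau$ be the stopping time it provides, and let $j$ be so large that
$\delta_j<\rho$. On $\Gamma_j$ we have $X-X_{t_j}=N$ on $[t_j,\tau)$. Hence
$\Gamma_j\cap\{\tau=T\}\subset\Omega_j(\rho)$. Consider on $[t_j,T]$ the test
process $x=\ind_{\Gamma_j}1^{[\tau]}$. By \eqref{eq:kill},
\[
x_T=\ind_{\Gamma_j\cap\{\tau=T\}},\qquad
\cC_{t_j}(x)\le\xi\ind_{\Gamma_j\cap\Omega_j(\rho)}+\int_0^Tf^0_sds+\Xi_\tau .
\]
In Case 1 this cost is integrable, and Theorem \ref{thm:criterion}.2 applies. In
Case 2 its moments of all orders less than $\ell$ are finite. Since
$k/(k-1)<\ell$, Theorem \ref{thm:criterion}.1 applies. In both cases
$Y_{T-}=\bxi$ on $\Gamma_j\cap\{\tau=T\}$. As $\Prb(\tau<T)\le\delta_j$, we get
\eqref{eq:enough}.

\medskip
\noindent\textbf{Case 3.} We define $\tau$ and $x$ in the same way, starting from
the continuous process
\[
N=\int_{t_j}^\cdot\psi_s\Big(\Big(b_s-\int_Eh_s\,d\lambda\Big)ds+\sigma_sdW_s\Big).
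\]
Let $O_t=\{\mu((t_j,t]\times E)=0\}$. Now
$\Gamma_j\cap O_T\cap\{\tau=T\}\subset\Omega_j(\rho)$. Let $\cC^*$ be the cost
with $f^1$ in place of $f^0$. Then $\ind_{O_T}\cC^*_{t_j}(x)$ is integrable, as
above.

For $t\in[t_j,T)$ we use \eqref{eq:product} with $\theta=0$ and $\kappa=-1$, that
is, with the bounded martingale
$D_s=e^{\lambda(E)(s-t)}\ind_{\mu((t,s]\times E)=0}$. By \eqref{eq:pool}, the
bracket in \eqref{eq:product} is at most $f^1_s-a_s(Y^n_s)^{1+q}$. We repeat the
proof of \eqref{eq:test} for the test process $\ind_{O_t}x$ on $[t,T]$, and we
let $n\to\infty$. This gives
\[
\E[\ind_{O_t}x_tY_t]\le e^{\lambda(E)(T-t)}\,\E[\ind_{O_T}\cC^*_t(x)] .
\]
The right side tends to $\E[\ind_{O_T}x_T\xi]<+\infty$ as $t\to T$. The argument
following \eqref{eq:goal} shows that $Y_{T-}=\bxi$ on
$\Gamma_j\cap O_T\cap\{\tau=T\}$. Since
$\Prb(O_T)=e^{-\lambda(E)(T-t_j)}\to1$, we get \eqref{eq:enough}. \qed

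\section{Counterexamples}\label{sect:counter}

\subsection{The Brownian case}

\begin{xmpl}[Continuity fails for every $q$]\label{ex:brown}
Let $d=1$, $f(y)=-y|y|^q$ and $\eta\in(0,1)$. Put $\eta_i=2^{-i}\eta$ and
$\eps_i=\eta_i^q$. Consider the open set
\[
\cS=\bigcup_{i\ge1}\cS_i,\qquad
\cS_i=\bigcup_{z\in\mathbb{Z}}\big(z\eps_i,(z+\eta_i)\eps_i\big),
\]
and $\xi=\infty\ind_\cS(W_T)$. The set $\cS_i$ has period $\eps_i<1$ and density
$\eta_i$. So $\Prb(W_T\in\cS_i)\le C\eta_i$ and $\Prb(\xi=0)\ge1-C\eta$, where $C$
depends only on $T$.

On the other hand, $\cS_i$ fills a proportion at least $\eta_i/2$ of every
interval of length at least $\eps_i$. Hence there is an absolute constant $c>0$
such that $\Prb(W_T\in\cS_i|\tri_t)\ge c\eta_i$ when $T-t\ge\eps_i^2$. Keeping
only the times with $\eps_i^2\le T-t\le2\eps_i^2$, we get for all large $i$
\[
\int_0^T(T-t)^{-p}\,\Prb(\xi=+\infty|\tri_t)\,dt
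\ge c\,2^{-p}\eta_i\,\eps_i^{-2/q}=c\,2^{-p}/\eta_i .
\]
The integral is therefore infinite. By Corollary \ref{cor:besov},
$Y_{T-}=+\infty$ a.s., although $\xi=0$ with a probability as close to one as we
wish. In particular, the closedness of $\cS$ cannot be dropped in
Remark \ref{rem:C}.
\end{xmpl}

\subsection{The role of the jumps}

In the next examples $T=1$, $E=\{1\}$ and $\lambda(E)=1$. Let
$X_t=\mu((0,t]\times E)$, let $\tau_1$ be its first jump time, and let
$\xi=\infty\ind_{[1/2,\infty)}(X_1)$. Assumptions (D$^*$) and (C$^m$) hold. The
generators satisfy $f^0=0$ and do not depend on $z$. They are deterministic
before $\tau_1$, and afterwards they depend on $\omega$ only through $\tau_1$.

After $\tau_1$ the process $Y^n$ solves an ordinary differential equation with
terminal value $n$. Let $v_n(s)$ be its value at time $s$ when $\tau_1=s$. By
uniqueness, $Y^n$ coincides before $\tau_1$ with the deterministic function
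\begin{equation}\label{eq:ode}
y_n(t)=\int_t^1\big[f(s,y_n,v_n-y_n)+v_n-y_n\big]ds .
\end{equation}
Let $v$ and $y$ be the increasing limits of $v_n$ and $y_n$. On $\{\tau_1>1\}$ we
have $\xi=0$ and $Y_{T-}=y(1-)$. If $f=-a_ty|y|^q$, then \eqref{eq:ode} shows
that $y$ cannot be bounded near $1$ unless $v$ is integrable there. So for these
generators
\begin{equation}\label{eq:blow}
\int^1v(s)ds=+\infty\quad\Longrightarrow\quad Y_{T-}=+\infty\ \text{ a.s.}
\end{equation}

\begin{xmpl}[The range of $q$ is optimal]\label{ex:poisson}
Let $f=-(1-t)^\varsigma y|y|^q$ with $-1<\varsigma<q$. Then $v(s)$ is a multiple
of $(1-s)^{-(1+\varsigma)/q}$. By \eqref{eq:blow}, continuity fails if
$q\le1+\varsigma$. Adding a source $f^0\geq 0$ only increases $Y$. For
$\varsigma=0$ this is the phenomenon found in \cite{CDPb}.
\end{xmpl}

\begin{xmpl}[The exponent in (J) is optimal]\label{ex:random}
Let $q>1$ and $f=-a_ty|y|^q$, where $a=1/(q\alpha^q)$ and
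\[
\alpha_t=1\ \text{ for }t\le\tau_1,\qquad
\alpha_t=(1-\tau_1)^{1/q-1}\ \text{ for }t>\tau_1 .
\]
The process $a$ is bounded, and $\sup_t\E\alpha_t^\ell<+\infty$ for
$1<\ell<q/(q-1)$. So \textbf{(A)} holds. Here $v(s)=1/(1-s)$, and continuity
fails by \eqref{eq:blow}. For $r>q/(q-1)$ we have
$\bar A(s)\le C(1-s)^{1/r+1/q-1}$. The integral in (J) is thus finite for every
$\nu<1/q+1/r$, and this threshold cannot be lowered.

For $q>2$ this example satisfies all the hypotheses of \cite[Theorem 3]{P16}.
Conditions (C), (D), (E) and (A8) are immediate. Conditions (A6*) and (A9),
recalled in Remark \ref{rem:J}, hold for $\ell$ close to $1$ and small $\eta>0$.
So that theorem is not correct in the stated generality. The step which fails is
the exchange of $\mu$ and $\lambda$ in the proof of \cite[Proposition 2]{P16}
when $\ell<2$; this difficulty of the $L^p$ theory is the subject of
\cite{KP17}. By Remark \ref{rem:J}, Theorem \ref{thm:forward} contains
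\cite[Theorem 3]{P16} whenever $A$ is independent of $\mu$, and whenever $A$ is
bounded and $q>1$.
\end{xmpl}

\begin{xmpl}[Dependence on $u$]\label{ex:three}
Let $q\le1$. The three generators
\[
-y|y|^q,\qquad -y|y|^q-u,\qquad -y|y|^q-u+(1-y^+)^+u^+
\]
satisfy \textbf{(A)} with the gauge $y^{1+q}$. They have the same regular set
$\cR$, and the same function $v(s)=(q(1-s))^{-1/q}$, which is not integrable. On
$\{\tau_1>1\}$ the limits $Y_{T-}$ are respectively $+\infty$, $0$ and $1$.

The first value is given by \eqref{eq:blow}. For the second generator,
\eqref{eq:ode} gives $y_n=0$. For the third it reads
\[
y_n(t)=\int_t^1\big[-y_n^{1+q}+(1-y_n)^+(v_n-y_n)^+\big]ds .
\]
Hence $y_n\le1$. If we had $y(1-)<1$, the integrals $\int^1v_n$ would be bounded,
which is false. So $y(1-)=1$.

The first generator shows that $\cR$ is empty. The second satisfies (G), so (J)
cannot be omitted in Theorem \ref{thm:criterion}.3. The third shows that (B$_0$)
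cannot be omitted in Theorem \ref{thm:limit}.
\end{xmpl}

\section*{Conclusion}

Under \textbf{(A)} the limit $Y_{T-}$ always exists. Suppose that
$\tri_{T-}=\tri_T$, that (G) holds, and that $f$ does not depend on $u$ or (J)
holds. Then, for every terminal value,
\[
\lim_{t\to T}Y_t=\xi\ \text{ a.s.}\quad\Longleftrightarrow\quad
\cR=\{\xi<+\infty\}.
\]
For $f(y)=-y|y|^q$ this is the condition stated with \eqref{eq:besov}, for every
$q>0$.

Some cases remain outside this characterisation. If (G) fails for every gauge, or
if $f$ depends on $u$ and (J) fails, we obtain only Theorem \ref{thm:limit} and
the sufficient conditions of Theorems \ref{thm:criterion} and \ref{thm:forward}.
In the latter case, Example \ref{ex:three} shows that no criterion involving only
$\xi$, $g$ and $f^0$ can exist. We have not studied the endpoint $\nu=1/q+1/r$ in
(J).

\end{document}
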